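\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{maintheo}{Theorem 4.1}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{tr\,deg}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}

\begin{document}

\title[Essential dimension and normal forms]{Essential dimension of group schemes\\ and normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Tossici. For an affine flat group scheme of finite presentation over an integral locally noetherian base, and for all points of a dense open subset, the essential dimension over the local ring equals that of the generic fiber, and the essential dimension over the residue field is no larger. The proof uses Chevalley's theorem on stabilizers, Hilbert's Theorem 90 and one application of generic flatness.
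\end{abstract}

\maketitle

\section{Introduction}

Essential dimension counts the parameters needed to write down a torsor. It goes back to Buhler and Reichstein \cite{BuR} for finite groups and to Reichstein \cite{Re} for algebraic groups, and its functorial form is due to Merkurjev \cite{BF}. Tossici \cite{To} defined it over an integral base and compared the values it takes over the local rings and the residue fields of that base. The purpose of this note is to give a simpler proof of his main theorem.

Torsors are taken in the fppf topology. Groups act on them on the right, which differs from the convention of \cite{To} only by inversion.

\begin{defi}\label{def:field}
Let $G$ be an affine group scheme of finite type over a field $k$ and let $Y$ be a $G$-torsor over an extension field $F$ of $k$. Then $\ed_k Y$ is the least value of $\trdeg_k L$ among the fields $k\subseteq L\subseteq F$ to which $Y$ descends. The supremum of these numbers, over all $F$ and $Y$, is $\ed_k G$.
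\end{defi}

For an integral locally noetherian scheme $T$, let $\fC_T$ be the category of faithfully flat $T$-schemes which are locally of finite presentation and have geometrically integral fibers. For $X$ in $\fC_T$ we write $\dim_T X$ for the dimension of the generic fiber.

\begin{defi}\label{def:base}
Let $G$ be an affine flat group scheme of finite presentation over $T$ and let $Y\to X$ be a $G$-torsor with $X$ in $\fC_T$. A $G$-torsor $Y'\to X'$ with $X'$ in $\fC_T$ is a \emph{weak compression} of $Y$ if $Y|_{X_0}\simeq h^*Y'$ for some open $X_0\subseteq X$ meeting every fiber of $X\to T$ and some $T$-morphism $h\colon X_0\to X'$. The least possible value of $\dim_T X'$ is $\ed_T Y$. The supremum of these numbers, over all $X$ and $Y$, is $\ed_T G$.
\end{defi}

This restates \cite[Definitions 3.2 and 3.4]{To}, where one asks for an equivariant morphism to $Y'$ from a $G$-stable open subscheme of $Y$ which is schematically dense in every fiber. Indeed, since $Y\to X$ is a torsor and $X$ has integral fibers, these open subschemes are exactly the $Y|_{X_0}$ above. An equivariant morphism $Y|_{X_0}\to Y'$ amounts to a morphism $h$ together with an isomorphism $Y|_{X_0}\simeq h^*Y'$.

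The result we prove is \cite[Theorem 4.1]{To}.

\begin{maintheo}
Let $S$ be an integral locally noetherian scheme with function field $K$, and let $G$ be an affine flat $S$-group scheme of finite presentation. Then all points $s$ of some non-empty open subscheme $U\subseteq S$ satisfy
\[
\ed_{k(s)}G_{k(s)}\le \ed_K G_K=\ed_{\cO_{S,s}}G_{\cO_{S,s}}.
\]
\end{maintheo}

The only earlier proof of the full statement that we know is the one in \cite{To}. It develops a calculus of $S$-rational maps and compressions, constructs classifying torsors over a local base from quotients by $G$, and shows that they compute the essential dimension. It then extends a quotient torsor, a second torsor and the compression between them from $K$ to an open subscheme of $S$, by the limit theorems of EGA and SGA~3. The link with Definition~\ref{def:field} is taken from \cite{BF}.

We keep the classical principle of compressing a generic torsor and then specializing it, but two observations make this apparatus unnecessary. First, if $G$ is the stabilizer in $\GL_n$ of a point of projective space, then a compression of the generic torsor is a single invertible matrix $\psi$. This matrix is subject to no equation, so extending it over the base means only lifting its entries. Second, we apply generic flatness to the compression map itself. Its image $Z$ then has a flat cover by an open subscheme of $\GL_n$. This one cover shows that $Z$ is flat over the base, that its fibers are geometrically integral and that it carries a torsor. That torsor gives both the upper and the lower bounds in the theorem. So we need no existence theorem for quotients, no limit theorem for torsors, no constructibility or equidimensionality theorem for fibers, and no earlier result on essential dimension.

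Several of the ideas are known over a field. The maps $x\mapsto\psi(x)x$ are the canonical form maps of Berhuy and Reichstein \cite[\S3 and \S14]{BeR}, the basic example being the diagonalization of a general quadratic form. Describing torsors by $\GL_n$-orbits and moving them into general position is the standard way to prove versality; see \cite[\S5]{Se} and \cite[Lemma 4.1]{RT}. Over an infinite field, a version of our Proposition~\ref{prop:normal} for semilocal rings is due to Reichstein and Tossici \cite[Corollary 1.5]{RT}. Versal torsors over a general base are constructed as quotients by First \cite{Fi}. For specialization to a prescribed point, under further hypotheses on $G$, see \cite{RS}.

\section{Torsors and forms}

From now on $S$, $K$ and $G$ are as in Theorem~\ref{thm:main}. Besides basic properties of flatness and descent, we use three classical results.
\begin{itemize}
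\item[(C)] \emph{Chevalley's theorem.} Every affine group scheme of finite type over $K$ is isomorphic to the scheme-theoretic stabilizer of a point $v\in\PP^N(K)$ under some representation $\rho\colon\GL_{n,K}\to\GL_{N+1,K}$ \cite[Theorems 4.9 and 4.27]{Mi2}.
\item[(H)] \emph{Hilbert's Theorem 90.} Every $\GL_n$-torsor over a scheme is locally trivial in the Zariski topology \cite[III, \S4]{Mi1}.
\item[(F)] \emph{Generic flatness.} A dominant morphism of finite type between integral noetherian schemes is faithfully flat over some non-empty open subscheme of the target \cite[6.9.1 and 2.4.6]{EGA}.
\end{itemize}

\begin{lemm}\label{lem:stabilizer}
After replacing $S$ by a non-empty affine open subscheme $\Spec A$, the group $G$ is the stabilizer of a section $v$ of $\PP=\PP^N_S$ under a linear action of $\GL_n=\GL_{n,S}$.
\end{lemm}

\begin{proof}
Take $S=\Spec A$, apply (C) to $G_K$, and scale one coordinate of $v$ to be $1$. After inverting a common denominator, $v$, $\rho$ and $(\det\rho)^{-1}$ have coefficients in $A$, and $\rho$ is a homomorphism over $A$ because $A\subseteq K$. Now $G$ and the stabilizer of $v$ are given by finitely presented Hopf algebras over $A$ which become isomorphic over $K$. The isomorphism and its inverse are described by finitely many elements and identities, so they exist after inverting one more non-zero element of $A$.
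\end{proof}

The theorem allows us to shrink $S$, so we fix these data and put
\[
\pi\colon\GL_n\longrightarrow\PP,\qquad p\longmapsto pv.
\]

\begin{defi}
Let $X$ be an $S$-scheme. A point $x\in\PP(X)$ is a \emph{form} of $v$ if, over some fppf cover $X'\to X$, we have $x=pv$ with $p\in\GL_n(X')$. In this case we set
\[
P_x=X\times_{\PP}\GL_n=\{p : pv=x\}.
\]
\end{defi}

Over $X'$ the scheme $P_x$ is a coset $pG$, so it is a $G$-torsor over $X$. Its formation commutes with base change.

\begin{lemm}\label{lem:forms}
Let $X$ be an $S$-scheme.
\begin{itemize}
\item[(i)] Zariski locally on $X$, every $G$-torsor $Y\to X$ is isomorphic to $P_x$ for some form $x$.
\item[(ii)] Two forms $x,y\in\PP(X)$ satisfy $P_x\simeq P_y$ if and only if $y=gx$ for some $g\in\GL_n(X)$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) By (H) we may assume that the $\GL_n$-torsor induced by $Y$ is trivial. This gives a $G$-equivariant morphism $u\colon Y\to\GL_n$. The morphism $\pi\circ u$ is $G$-invariant, so it descends to a point $x\in\PP(X)$. This point is a form, since $x=uv$ over $Y$. Then $u$ defines a morphism of torsors $Y\to P_x$, which is necessarily an isomorphism.

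(ii) If $y=gx$, then $p\mapsto gp$ is an isomorphism $P_x\to P_y$. Conversely, let $\theta\colon P_x\to P_y$ be an isomorphism. The morphism $p\mapsto\theta(p)p^{-1}$ is $G$-invariant, so it descends to some $g\in\GL_n(X)$, and $gx=gpv=\theta(p)v=y$.
\end{proof}

\section{Normal forms}

We now construct a subscheme $Z\subseteq\PP$, consisting of forms of $v$, into which forms can be moved by a linear change of coordinates.

\begin{prop}\label{prop:normal}
There exist an integer $e\ge0$, a non-empty open subscheme $U\subseteq S$, an integral object $Z$ of $\fC_U$ and a $G$-torsor $Q\to Z$ with the following properties.
\begin{itemize}
\item[(i)] The fibers of $Z\to U$ have dimension at most $e$.
\item[(ii)] The fiber $Q_\zeta$ over the generic point $\zeta$ of $Z$ satisfies $\ed_K Q_\zeta\ge e$.
\item[(iii)] Let $Y\to X$ be a $G$-torsor over a $U$-scheme and let $\xi\in X$ have infinite residue field. Then $Y|_{X_0}\simeq h^*Q$ for some open neighborhood $X_0$ of $\xi$ and some $U$-morphism $h\colon X_0\to Z$.
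\end{itemize}
\end{prop}

\begin{proof}
\emph{The matrix.} Let $\eta\in\PP$ be the image under $\pi$ of the generic point of $\GL_n$, and let $F\supseteq K$ be its residue field. The fiber $\pi^{-1}(\eta)$ is non-empty, so it has a point over a finite extension of $F$. Thus $\eta\in\PP(F)$ is a form. Put
\[
e=\ed_K P_\eta,
\]
and let $P_\eta$ descend to a field $K\subseteq L\subseteq F$ with $\trdeg_K L=e$. By Lemma~\ref{lem:forms}, the descended torsor is $P_y$ for some form $y\in\PP(L)$, and $y=\psi\eta$ for some $\psi\in\GL_n(F)$.

Lift the entries of $\psi$ arbitrarily to $\cO_{\PP,\eta}$. The lifted matrix, again denoted by $\psi$, is regular and invertible on an open neighborhood $V\subseteq\PP$ of $\eta$. It defines an $S$-morphism
\[
c\colon V\longrightarrow\PP,\qquad c(x)=\psi(x)\,x.
\]
The point $\zeta=c(\eta)$ underlies $y$, so $K\subseteq k(\zeta)\subseteq L$.

\smallskip
\emph{The scheme $Z$.} Let $W=\pi^{-1}(V)$, a non-empty open subscheme of $\GL_n$, and let $q=c\circ\pi\colon W\to\PP$, so that
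\begin{equation}\label{eq:q}
q(p)=\bigl(\psi(pv)\,p\bigr)\,v.
\end{equation}
As $W$ is integral, $q$ is a dominant morphism to the reduced closure $\overline Z$ of $\zeta$. By (F) it is faithfully flat over a non-empty affine open subscheme $Z=\Spec B$ of $\overline Z$.

Choose a transcendence basis $t_1,\dots,t_r\in B$ of $k(\zeta)$ over $K$; then $r\le e$. Each of finitely many generators of the $A$-algebra $B$ is a root of a non-zero polynomial over $A[t_1,\dots,t_r]$. Inverting the leading coefficients makes $Z$ finite over an open subscheme of $\mathbb{A}^r_S$, which gives (i).

Remove from $V$ the closed set $c^{-1}(\overline Z\smallsetminus Z)$, and shrink $W=\pi^{-1}(V)$ accordingly. Now $q\colon W\to Z$ is an fppf cover. Let $U$ be the image of $W$ in $S$, which is open and non-empty. Since $W$ is faithfully flat over $U$, so is $Z$. For every field $k$ over $U$, the scheme $W_k$ is a non-empty open subscheme of $\GL_{n,k}$. So it is integral, and so is its faithfully flat image $Z_k$. Hence $Z$ belongs to $\fC_U$.

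By \eqref{eq:q}, the same cover shows that the inclusion $z\colon Z\to\PP$ is a form. Put $Q=P_z$. Over $F$ the torsor $Q_\zeta$ becomes $P_{\psi\eta}\simeq P_\eta$. So $P_\eta$ descends to every field to which $Q_\zeta$ descends, which gives (ii).

\smallskip
\emph{Moving a form into $Z$.} Let $Y\to X$ and $\xi$ be as in (iii), and put $k=k(\xi)$. We shrink $X$ around $\xi$ whenever needed. By Lemma~\ref{lem:forms}(i) we may assume $Y=P_x$. Write $x(\xi)=pv$ with $p\in\GL_n(\bar k)$. The open subscheme
\[
\{g : g\,x(\xi)\in V\}\subseteq\GL_{n,k}
\]
is non-empty, since over $\bar k$ it equals $W_{\bar k}\,p^{-1}$. As $k$ is infinite, it has a $k$-point. Lifting its entries and shrinking $X$, we get $g\in\GL_n(X)$ with $gx\in V(X)$. Put
\[
h=c(gx)=\psi(gx)\,g\,x\in\PP(X).
\]
Over an fppf cover of $X$ we have $gx=p'v$, where $p'$ is necessarily a point of $W$, and there $h=q(p')$. So $h$ factors through $Z$. Finally $h^*Q=P_h\simeq P_x$ by Lemma~\ref{lem:forms}(ii).
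\end{proof}

\section{Essential dimension under base change}

\begin{theo}\label{thm:main}
All points $s$ of some non-empty open subscheme $U\subseteq S$ satisfy
\[
\ed_{k(s)}G_{k(s)}\le \ed_K G_K=\ed_{\cO_{S,s}}G_{\cO_{S,s}}.
\]
\end{theo}

Here the first two terms are taken in the sense of Definition~\ref{def:field} and the last in the sense of Definition~\ref{def:base}.

\begin{proof}
Take $e$, $U$ and $Q\to Z$ from Proposition~\ref{prop:normal}, to which (i)--(iii) refer. Let $s\in U$ and $R=\cO_{S,s}$.

Let $Y$ be a $G$-torsor over a field $E\supseteq k(s)$. If $E$ is finite, then $\ed_{k(s)}Y=0$. Otherwise, by (iii), $Y$ descends to the residue field of a point of $Z_s$, so $\ed_{k(s)}Y\le e$ by (i). Thus $\ed_{k(s)}G_{k(s)}\le e$. Applying this to the generic point of $U$ and using (ii), we get $\ed_K G_K=e$. It remains to prove that $\ed_R G_R=e$.

The scheme $Z_R$ belongs to $\fC_R$. Consider a weak compression of $Q_R\to Z_R$, given by $h\colon Z_0\to X'$. The open set $Z_0$ meets the generic fiber, so it contains $\zeta$. Hence $Q_\zeta$ descends to the residue field of the point $h(\zeta)$ of $X'_K$, and $\dim_R X'\ge e$ by (ii). So $\ed_R G_R\ge e$.

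Conversely, let $Y\to X$ be a $G$-torsor with $X$ in $\fC_R$, and let $\xi$ be the generic point of the closed fiber of $X$. The flat local homomorphism $R\to\cO_{X,\xi}$ is faithfully flat, so every neighborhood of $\xi$ meets every fiber. If $k(\xi)$ is infinite, then $Q_R\to Z_R$ is a weak compression of $Y$ by (iii), and $\ed_R Y\le e$ by (i). If $k(\xi)$ is finite, then $\Omega_{X/R}\otimes k(\xi)=\Omega_{k(\xi)/k(s)}=0$. By Nakayama's lemma $\Omega_{X/R}$ vanishes near $\xi$, hence on a non-empty open subscheme of the integral scheme $X_K$. Then $\dim_R X=0$, so $\ed_R Y=0$. Therefore $\ed_R G_R\le e$.
\end{proof}

\begin{rema}
For $S$ the spectrum of a field, the theorem says that Definitions \ref{def:field} and \ref{def:base} give the same number, which is \cite[Proposition 3.18]{To}. So the first two terms of the theorem may be read with either definition.
\end{rema}

We also recover the invariance statement of \cite[Corollary 4.4]{To}, which extends the homotopy invariance theorem of \cite[Theorem 8.4]{BF}.

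\begin{coro}
Let $H$ be an affine group scheme of finite type over a field $k$, and let $X$ be an integral $k$-scheme of finite type in which $X(k)$ is dense. Then $\ed_k H=\ed_{k(X)}H_{k(X)}$.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:main} to $H_X$ and take for $s$ a rational point of $U$. This gives $\ed_k H\le\ed_{k(X)}H_{k(X)}$. For the opposite inequality, suppose that a torsor over an extension of $k(X)$ descends to a subfield $L\supseteq k$. Then it also descends to the compositum $k(X)L$, whose transcendence degree over $k(X)$ is at most $\trdeg_k L$.
\end{proof}

\end{document}
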